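\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\chr}{char}

\title[Relative bias implies low relative rank]{A short proof that relative bias implies low relative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

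\begin{document}

\begin{abstract}
Lampert and Ziegler proved that a polynomial over a finite field which is biased on the zero locus of a regular tower has low rank modulo the tower, with a polynomial bound that does not depend on the number of equations. We give a short, self-contained proof of their theorem. We first obtain a crude decomposition, whose length does depend on the number of equations, and then shorten it one layer at a time. The argument uses only linear algebra, orthogonality of characters and the Cauchy--Schwarz inequality, and it assumes no earlier relation between bias and rank. The constants are bounded by a tower of exponentials of fixed height, which answers a question of Lampert and Ziegler.
\end{abstract}

\maketitle

\section{Introduction}

The rank, or strength, of a polynomial goes back to Schmidt's work \cite{S} on integer points of varieties. Lampert and Ziegler \cite{LZ} studied it modulo an ideal. Throughout, $\F=\F_q$ is a finite field, $\chi$ is a non-trivial additive character of $\F$, and vector spaces are finite-dimensional over $\F$. The \emph{leading form} $\tilde P$ of a non-constant polynomial $P$ is its homogeneous part of top degree. For a collection $\cQ$ of such polynomials, $Z(\cQ)$ is the set of their common zeros over $\F$, and $I(\cQ)$ is the ideal generated by their \emph{leading forms}.

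\begin{definition}[Relative rank]
The rank $\rk_\cQ(P)$ of $P$ relative to $\cQ$ is the least $r$ such that
\[
\tilde P\equiv g_1g_1'+\dots+g_rg_r' \pmod{I(\cQ)}
\]
with $g_j,g_j'$ homogeneous of positive degree. It is infinite if there is no such $r$.
\end{definition}

\begin{definition}[Relative bias]
The bias of $P$ on a set $X\subset\F^n$ is
\[
\bias_X(P)=\left|\E_{x\in X}\chi(P(x))\right|,
\]
which is taken to be zero if $X$ is empty.
\end{definition}

For $\cQ=\emptyset$, Green and Tao \cite{GT} showed that biased polynomials have bounded rank; see also \cite{KL,BL}. Mili\'cevi\'c \cite{Mi} and Janzer \cite{J} obtained polynomial bounds. Moshkovitz and Zhu \cite{MZ} made the bound quasi-linear, and a recent preprint of Chen and Ye \cite{CY} makes it linear.

Now suppose that $P$ has bias at least $q^{-s}$ on the zero locus of $m$ polynomials $\cQ$ of high rank. After a Fourier expansion, the results above bound $\rk_\cQ(P)$ in terms of $s+m$. The main theorem of \cite{LZ} removes the dependence on $m$. Moreover, it only requires $\cQ$ to be arranged in layers, each of high rank relative to those below it. This is what makes regularization at polynomial cost useful. Related results over algebraically closed fields and in characteristic zero appear in \cite{La,LSZ}, where they lead to polynomial bounds in Birch's theorem.

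The only proof of the finite field theorem that we know of is the original one. It shows that almost all derivatives of a regular tower are regular, and builds many approximations of $P$ on derived varieties. It then corrects these by counting parallelepipeds, glues them together, and concludes with a Nullstellensatz that rests on a connectivity argument.

The proof given here needs no almost-everywhere regularity, correction, gluing or connectivity. Its starting point is that a bound depending on $m$ is a useful first step. Such a bound places the multi-linear form of $P$ in the ideal of a larger regular tower, and the added layers can be removed again. Indeed, if $z=(z_j)$ is the top added layer, then $P$ equals $\sum_j z_jf_j$ up to the lower layers and a term of low rank. The vector $z$ is almost uniform and almost independent of $f=(f_j)$, so the bias of this sum is close to the probability that $f=0$, \emph{however long the sum is}. The forms $f_j$ have smaller degree than $P$, and induction applies to them. The same observation proves the Nullstellensatz that we need.

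Several ingredients are borrowed, although all are proved below. The language of towers, the passage to multi-linear forms and the regularization procedure come from \cite{LZ}. Lemma \ref{positivity} is a weighted version of inequalities of Lovett \cite{Lo}. Proposition \ref{dense} combines the random linear combinations of \cite[Lemma 12]{Mi} with the choice of a good cell in \cite[Proposition 7.5]{LZ}. The use of normalized weights and second moments is familiar from the transference method of Green and Tao \cite{GT2}. Equations are also eliminated in stages, by other means, in \cite[\S3]{Mi}, \cite[\S8]{LZ} and \cite[\S4]{CY}. What we believe to be new is the passage from the crude bound to the uniform one through Lemma \ref{decouple}, and the resulting induction.

\section{Main theorem}

\begin{definition}\label{tower}
\begin{enumerate}
\item A \textbf{tower} $\cQ=(\cQ_i)_{i\in[h]}$ of \textbf{height} $h$ is a sequence of \textbf{layers}, where $\cQ_i$ is a tuple of $m_i\ge1$ polynomials of a common degree $d_i\ge1$. Its \textbf{degree} is $\max_i d_i$. We write $|\cQ|=\sum_i m_i$ and $\cQ_{<i}=(\cQ_j)_{j<i}$, and $\cQ\cup\cR$ denotes $\cQ$ with the layers of $\cR$ placed on top. Empty layers are always discarded.
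\item The relative rank of a layer is the least relative rank of a non-trivial linear combination of its leading forms, the zero form having rank $0$.
\item The tower is \textbf{$(A,B,s)$-regular} if
\[
\rk_{\cQ_{<i}}(\cQ_i)>A(s+m_i+\dots+m_h)^B\qquad\text{for all } i\in[h].
\]
\end{enumerate}
\end{definition}

Our goal is the following result, which is \cite[Theorem 2.2]{LZ}.

\begin{theorem}[Relative bias implies low relative rank]\label{main}
For all $d,H$ there are $A=A(d,H)$ and $B=B(d,H)$ with the following property. Let $\chr(\F)>d$ and $s\ge0$. Let $\cQ$ be an $(A,B,s)$-regular tower of degree $\le d$ and height $\le H$, and let $P$ be a non-constant polynomial of degree $\le d$. Then
\[
\bias_{Z(\cQ)}(P)\ge q^{-s}\quad\Longrightarrow\quad \rk_\cQ(P)\le A(1+s)^B.
\]
\end{theorem}

The proof gives $A=4^B$ and $B\le\exp\exp\big(2^{O(d)}(H+1)^2\big)$. This answers the question posed after the theorem in \cite{LZ}.

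From now on, unless stated otherwise, $s\ge2$ is an integer and the exponents $B,C$ are positive integers. We abbreviate $(1,B,s)$-regular to \textbf{$(B,s)$-regular}. This condition becomes stronger as $B$ or $s$ grows, and it obeys three rules.
\begin{itemize}
\item[(R1)] Deleting layers preserves $(B,s)$-regularity. Deleting the top layer of a $(B,s)$-regular tower leaves a $(B,s+m_h)$-regular tower.
\item[(R2)] A $((C+1)B,s)$-regular tower is $(B,t)$-regular for all $t\le(s+m_h)^C$.
\item[(R3)] If the sums $m_i+\dots+m_h$ grow by a factor of at most $2^C$ and the relative ranks do not decrease, then a $((C+1)B,s)$-regular tower remains $(B,s)$-regular.
\end{itemize}
The first is immediate. For the others, if $M=m_i+\dots+m_h$, then both $t+M$ and $s+2^CM$ are at most $(s+M)^{C+1}$. By (R2), enlarging $B$ allows us to replace $s$ by any fixed polynomial in $s+m_h$, and we do so freely.

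It is convenient to normalize by the expected size of $Z(\cQ)$ instead of its true size. For any collection $\cQ$ of $\F$-valued functions, put
\[
\mu_\cQ=q^{|\cQ|}1_{Z(\cQ)},\qquad \beta_\cQ(P)=\E\,\mu_\cQ\,\chi(P),
\]
where $\E$ is the average over the whole space. We call $\E\mu_\cQ$ the \textbf{mass} of $\cQ$. We have $\mu_{\cQ\cup\cR}=\mu_\cQ\mu_\cR$, and
\begin{equation}\label{fourier}
\mu_\cR=\sum_{a\in\F^{|\cR|}}\chi(a\cdot\cR),\qquad\qquad \E_{c\in\F^{|\cR|}}\,\mu_{\cR-c}=1.
\end{equation}

\subsection{Multi-linear definitions and main theorem}
Let $V_1,\dots,V_k$ be vector spaces. For $E\subset[k]$ write $V^E=\prod_{i\in E}V_i$ and $x_E=(x_i)_{i\in E}$.

\begin{definition}
Let $\emptyset\ne E\subset[k]$.
\begin{enumerate}
\item A \textbf{form of type $E$} is a multi-linear function of $x_E$. A \textbf{map of type $E$} is a multi-affine function of $x_E$, that is, a constant plus a sum of forms of types $D\subset E$. Its \textbf{leading form} is the summand of type $E$, and is denoted by a tilde. The type is part of the data, and the leading form may be zero.
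\item For a collection $\cQ$ of maps, $I(\cQ)$ is the ideal generated by their leading forms in the polynomial ring of $V^{[k]}$. The \textbf{relative partition rank} $\prk_\cQ(P)$ of a map of type $E$ is the least $r$ such that $\tilde P\equiv\sum_{j=1}^r g_jg_j'\pmod{I(\cQ)}$, where $g_j,g_j'$ are forms whose types partition $E$.
\item A \textbf{multi-affine tower} is a sequence of layers, each consisting of maps of a single type. It is \textbf{multi-linear} if all its maps are forms. Regularity is defined as in Definition \ref{tower}, with $\prk$ in place of $\rk$.
\end{enumerate}
\end{definition}

Rules (R1)--(R3) apply to these towers as well, and regularity depends only on the tower $\tilde\cQ$ of leading forms. We write $\cQ_E$ for the tower on $V^E$ made of the layers whose types are contained in $E$.

Comparing multi-degrees shows that a form of type $E$ lies in $I(\cQ)$ exactly when it equals $\sum_{U\in\cQ_E}\tilde Uw_U$. Here $w_U$ is a form whose type is the complement in $E$ of the type of $U$, or a scalar if that complement is empty. So for $P$ of type $E$ we have $\prk_\cQ(P)=\prk_{\cQ_E}(P)$. Also, adding one form of type $D\subsetneq E$ to $\cQ$ lowers this rank by at most one.

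The next theorem holds in every characteristic.

\begin{theorem}[Multi-linear case $(k,H)$]\label{ml}
For all $k\ge1$ and $H\ge0$ there is $B=B(k,H)$ with the following property. If $\cQ$ is a $(B,s)$-regular multi-affine tower on $V^{[k]}$ of height $\le H$, and $P$ is a map of type $[k]$ with $|\beta_\cQ(P)|\ge q^{-s}$, then $\prk_\cQ(P)\le s^B$.
\end{theorem}

We prove this by induction on $(k,H)$ in lexicographic order. Sections \ref{sec-ineq} and \ref{sec-reg} are unconditional. Section \ref{sec-equi} assumes the theorem for the pairs preceding $(k,H)$. Section \ref{sec-null} assumes it for at most $k$ spaces and all heights. The inductive step is in Section \ref{sec-remove}, and it invokes Section \ref{sec-null} only for fewer than $k$ spaces. In Section \ref{sec-poly} we deduce Theorem \ref{main}. Until then, all towers are multi-affine.

\section{Some inequalities}\label{sec-ineq}

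With our normalization, the following inequalities need neither regularity nor error terms.

\begin{lemma}[Positivity]\label{positivity}
Let $\cQ$ be a collection of maps and $P$ a map of type $[k]$.
\begin{enumerate}
\item $|\beta_\cQ(P)|\le\beta_{\tilde\cQ}(\tilde P)$.
\end{enumerate}
If $\cQ$ and $P$ are multi-linear, then also:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\beta_\cQ(P)\le\beta_{\cQ\cup\cR}(P)$ for every collection $\cR$ of forms;
\item $\beta_\cQ(P)\le q^r\beta_\cQ(P')$ for every form $P'$ of type $[k]$ with $\prk_\cQ(P-P')\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix all the variables except $x_i$. The maps whose type omits $i$ contribute a non-negative constant factor to $\mu_\cQ$. The others cut out either the empty set or a coset of the subspace $W\subset V_i$ on which their linear parts in $x_i$ vanish. Let $L$ be the linear part of $P$ in $x_i$. The sum of $\chi(P)$ over a coset of $W$ has absolute value
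\[
\sum_{x_i\in W}\chi(L(x_i))\in\{0,|W|\}.
\]
Now average over the other variables. We get an upper bound for $|\beta_\cQ(P)|$ by replacing $P$, and every map whose type contains $i$, by its linear part in $x_i$. Doing this for $i=1,\dots,k$ in turn leaves the leading forms.

(2) By \eqref{fourier} and (1), $\beta_\cQ(P)=\E_c\,\beta_{\cQ\cup(\cR-c)}(P)\le\beta_{\cQ\cup\cR}(P)$.

(3) Write $P-P'\equiv\sum_{j=1}^rg_jg_j'\pmod{I(\cQ)}$, where $g_j$ is the factor which does not involve $x_k$, and let $\cG=(g_j)$. Then $P=P'$ on $Z(\cQ\cup\cG)$, so by (2),
\[
\beta_\cQ(P)\le\beta_{\cQ\cup\cG}(P')=\E_{x_{[k-1]}}\,\mu_\cG\cdot\big(\E_{x_k}\,\mu_\cQ\chi(P')\big).
\]
The inner average is non-negative, as in (1), and $\mu_\cG\le q^r$.
\end{proof}

\begin{lemma}[Second moment]\label{variance}
Let $\mu,w$ be non-negative functions on a finite set. If $|\E\mu w^j-1|\le q^{-2s-3}$ for $j=0,1,2$, then $\E\mu|w-1|\le q^{-s}$.
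\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(\E\mu|w-1|)^2\le\E\mu\cdot\E\mu(w-1)^2\le 8q^{-2s-3}\le q^{-2s}$.
\end{proof}

\section{Two equidistribution lemmas}\label{sec-equi}

In this section we fix $(k,H)$ and assume Theorem \ref{ml} for all preceding pairs. A tower on $V^{[k]}$ is \textbf{admissible} if its layers of type $[k]$ are all among its lowest $H$ layers. Deleting layers preserves admissibility.

\begin{lemma}[Projection]\label{project}
For every $h$ there is $B=B(k,H,h)$ such that the following holds. If $\cQ$ is an admissible $(B,s)$-regular tower of height $\le h$, then
\begin{enumerate}
\item $|\E\mu_\cQ-1|\le q^{-s}$, and
\item $|\E\mu_\cQ\phi-\E\mu_{\cQ_E}\phi|\le q^{-s}$ for every $E\subset[k]$ and every function $\phi(x_E)$ with $|\phi|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. Let $\cQ$ have height $h$, let $D$ be the type of its top layer, and put $\cU=\cQ_{<h}$ and $\delta=q^{-s-m_h-1}$. By \eqref{fourier},
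\[
\E\mu_\cQ=\sum_{a\in\F^{m_h}}\beta_\cU(a\cdot\cQ_h).
\]
By (R1) and (R2), for large $B$ we may apply the inductive hypothesis to $\cU$ with error $\delta$. So the term $a=0$ is within $\delta$ of $1$, and each other term is within $\delta$ of $\beta_{\cU_D}(a\cdot\cQ_h)$. The pair $(|D|,h-1)$ precedes $(k,H)$, by admissibility. For $a\ne0$ we have $\prk_{\cU_D}(a\cdot\cQ_h)>(s+m_h)^B$, so Theorem \ref{ml} on $V^D$ gives $|\beta_{\cU_D}(a\cdot\cQ_h)|<\delta$. The total error is at most $2\delta q^{m_h}\le q^{-s}$, which proves (1).

For (2), write $y=x_{[k]\setminus E}$ and $\mu_\cQ=\mu_{\cQ_E}(x_E)\nu(x_E,y)$, where $\nu$ is the weight of the remaining layers. Let $w(x_E)=\E_y\nu(x_E,y)$. The difference to be estimated is at most $\E\mu_{\cQ_E}|w-1|$.

For $j=0,1,2$, the moments $\E\mu_{\cQ_E}w^j$ are the masses of $\cQ_E$, $\cQ$ and $\cQ'$ respectively. Here $\cQ'$ is obtained by replacing each map $Q$ outside $\cQ_E$ by the two maps $Q(x_E,y)$ and $Q(x_E,y')$. We view $\cQ'$ as a tower on $k$ spaces, with $V_i\oplus V_i$ in place of $V_i$ for $i\notin E$. Its layers have the same types as those of $\cQ$, and at most twice the size.

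Their relative ranks are no smaller. Indeed, given a non-trivial combination of leading forms in $\cQ'_i$, one of the substitutions $y=0$ and $y'=0$ turns it into a non-trivial combination in $\tilde\cQ_i$. The same substitution sends $I(\cQ'_{<i})$ into $I(\cQ_{<i})$.

So for large $B$, rules (R1)--(R3) let us apply (1) to all three towers with error $q^{-2s-3}$. Lemma \ref{variance} finishes the proof.
\end{proof}

The next lemma is the key to the argument. Note that $m$ does not appear in the error term, and that the forms $f_j$ are arbitrary.

\begin{lemma}[Decoupling]\label{decouple}
Let $\cU\cup z$ be a tower satisfying the hypotheses of Lemma \ref{project}, whose top layer $z=(z_1,\dots,z_m)$ has type $D\ne[k]$. Let $f=(f_1,\dots,f_m)$ be forms of type $E=[k]\setminus D$. Then
\[
\big|\beta_\cU(z\cdot f)-\E\mu_{\cU_E}1_{f=0}\big|\le q^{-s}.
\]
\end{lemma}

\begin{proof}
By \eqref{fourier}, $\beta_\cU(z\cdot f)=\E_{c\in\F^m}\E\,\mu_{\cU\cup(z-c)}\chi(c\cdot f)$. Each tower $\cU\cup(z-c)$ has the same leading forms as $\cU\cup z$. So by Lemma \ref{project}(2) we may replace its weight by $\mu_{\cU_E}$, at a cost of $q^{-s}$. Finally, $\E_c\,\chi(c\cdot f)=1_{f=0}$.
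\end{proof}

\section{Regularization}\label{sec-reg}

The following is the procedure of \cite[Claim 6.2]{LZ}, in which we keep only one cell at each step.

\begin{lemma}[Regularization]\label{reg}
For all $k,B$ there is $C=C(k,B)$ such that the following holds. Let $\cQ$ be a $(C,s+n)$-regular tower on $V^{[k]}$, let $\cG$ be a collection of at most $n$ maps with $Z(\cQ\cup\cG)\ne\emptyset$, and let $S\subset V^{[k]}$. Then there is a tower $\cR$ of height $<2^k$ such that:
\begin{enumerate}
\item $|\cR|\le(s+n)^C$, and $\cQ\cup\cR$ is $(B,s)$-regular;
\item $I(\cQ\cup\cG)\subset I(\cQ\cup\cR)$, and every type in $\cR$ is contained in a type in $\cG$;
\item $Z(\cQ\cup\cR)$ is non-empty, and $S$ is at least as dense in it as in $Z(\cQ\cup\cG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\cR=\cG$, arranged with one layer for each type, and with types of larger size placed higher. We modify $\cR$ while maintaining (2) and (3).

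Suppose that a layer $\cR_i$, of type $E$, has a non-trivial combination $R$ whose rank relative to $\cQ\cup\cR_{<i}$ is $r\le(s+|\cR_{\ge i}|)^B$. Write $\tilde R=\sum_{j=1}^rg_jg_j'+\sum_U\tilde Uw_U$, with $U$ ranging over $(\cQ\cup\cR_{<i})_E$. Then
\[
R=\sum_{j=1}^rg_jg_j'+\sum_UUw_U+\sum_{\emptyset\ne D\subsetneq E}u_D+\text{const}
\]
for some forms $u_D$ of type $D$. Let $\psi$ be the list of all the forms $g_j,g_j',u_D$. Let $\cR'$ be obtained from $\cR$ by deleting a map which occurs in $R$ with non-zero coefficient.

On $Z(\cQ\cup\cR')$, the value of the deleted map is determined by that of $\psi$. Hence $Z(\cQ\cup\cR)$ is a disjoint union of non-empty sets $Z(\cQ\cup\cR')\cap\{\psi=c\}$. Choose the one in which $S$ is densest. Replace $\cR$ by $\cR'$ together with the maps $\psi-c$, each placed in the layer of its type. This preserves (2) and (3). Repeat the step for as long as possible.

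At any given time, let $n_e$ be $s$ plus the number of maps with type of size $\ge e$ that have appeared in $\cR$ so far. A deletion creates only maps with smaller types. Therefore
\[
n_k\le s+n,\qquad n_e\le s+n+n_{e+1}\big(2n_{e+1}^B+2^k\big).
\]
It follows that $n_1\le(s+n)^{C_0}$ at all times, where $C_0=(B+k+3)^k$. Each step deletes a map, so the process stops.

At that point the layers of $\cR$ satisfy the inequalities required for $(B,s)$-regularity of $\cQ\cup\cR$. If $C=(C_0+1)B$, then so do the layers of $\cQ$, since $\cQ$ is $(B,s+|\cR|)$-regular by (R2).
\end{proof}

\begin{corollary}\label{extend}
Let $C=C(k,B)$ be as above. Let $\cQ$ be a $(C,s+n)$-regular multi-linear tower, and let $P$ be a form of type $[k]$ with $\prk_\cQ(P)\le n$. Then there is a multi-linear tower $\cR$ of height $<2^k$, with no layer of type $[k]$, such that $\cQ\cup\cR$ is $(B,s)$-regular and $P\in I(\cQ\cup\cR)$.
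\end{corollary}

\begin{proof}
Let $\cG$ consist of one factor from each product in a shortest decomposition of $P$, and note that $0\in Z(\cQ\cup\cG)$. Apply the lemma with any $S$, and pass to leading forms.
\end{proof}

\section{Nullstellensatz}\label{sec-null}

In this section we fix $k$ and assume Theorem \ref{ml} for all pairs $(k',H')$ with $k'\le k$. The lemmas of Section \ref{sec-equi} then apply to all sufficiently regular towers of bounded height on at most $k$ spaces.

\begin{proposition}[Nullstellensatz $(k,H)$]\label{null}
For every $H$ there is $B=B(k,H)$ such that the following holds. If $\cQ$ is a $(B,2)$-regular tower on $V^{[k]}$ of height $\le H$, and $P\notin I(\cQ)$ is a form of type $[k]$, then
\[
\E\mu_\cQ1_{P=0}\le1-4^{-k}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. Put $\ep=4^{-k}$, so that $q^{-2k}\le\ep$. It suffices to prove that
\begin{equation}\label{gap}
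\beta_{\tilde\cQ}(P)\le1-3\ep
\end{equation}
for every form $P\notin I(\cQ)$ of type $[k]$. Indeed, applying this to the non-zero multiples of $P$, and using Lemmas \ref{positivity}(1) and \ref{project}(1), we get
\[
\E\mu_\cQ1_{P=0}=\E_{c\in\F}\,\beta_\cQ(cP)\le\tfrac1q(1+\ep)+\big(1-\tfrac1q\big)(1-3\ep)\le1-\ep.
\]

To prove \eqref{gap} we may assume that $\cQ=\tilde\cQ$. If $k=1$, then $P$ is a non-zero linear form on the subspace $Z(\cQ)$, so $\beta_\cQ(P)=0$.

Let $k\ge2$. We may assume that $\beta_\cQ(P)\ge q^{-2}$, so Theorem \ref{ml} bounds $\prk_\cQ(P)$ in terms of $k$ and $H$. Let $B'$ be an exponent which serves at height $H+2^k$, both in Lemma \ref{decouple} and in the present proposition for fewer than $k$ spaces. For large $B$, Corollary \ref{extend} gives a multi-linear $(B',2k)$-regular tower $\cQ\cup\cR$ whose ideal contains $P$.

Let $\cU\cup z$ be the shortest initial segment of this tower whose ideal contains $P$, with $z$ its top layer. Since $P\notin I(\cQ)$, the layer $z$ belongs to $\cR$, and so its type $D$ is not $[k]$. Write $P\equiv z\cdot f\pmod{I(\cU)}$, where the $f_j$ are forms of type $E=[k]\setminus D$. By minimality, some $f_j$ is not in $I(\cU)$. Lemma \ref{positivity}(2), Lemma \ref{decouple} and the inductive hypothesis now give
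\[
\beta_\cQ(P)\le\beta_\cU(P)=\beta_\cU(z\cdot f)\le\E\mu_{\cU_E}1_{f_j=0}+\ep\le1-4^{-|E|}+\ep\le1-3\ep.\qedhere
\]
\end{proof}

We deduce that any number of forms with many common zeros lie in a small ideal.

\begin{proposition}[Dense zero sets $(k,H)$]\label{dense}
For every $H$ there is $B=B(k,H)$ such that the following holds. Let $\cQ$ be a $(B,s)$-regular tower on $V^{[k]}$ of height $\le H$, and let $f=(f_1,\dots,f_N)$ be forms of type $[k]$ with $\E\mu_\cQ1_{f=0}\ge q^{-s}$. Then there is a collection $\cR$ of at most $s^B$ forms such that $f_1,\dots,f_N\in I(\cQ\cup\cR)$.
\end{proposition}

\begin{proof}
Put $S=Z(f)$, $\ep=4^{-k}$ and $n=s+2k+2$. Let $\cG$ consist of $n$ independent, uniformly random linear combinations of the $f_j$. Then $S\subset Z(\cG)$, and each point outside $S$ lies in $Z(\cG)$ with probability $q^{-n}$. Since $\E\mu_\cQ\le2$ by Lemma \ref{project}, we can fix $\cG$ so that
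\[
\E\mu_\cQ1_{Z(\cG)\setminus S}\le2q^{-n}.
\]
As $\E\mu_\cQ1_S\ge q^{-s}$, the set $Z(\cQ\cup\cG)$ is non-empty, and the density of $S$ in it is at least $1-2q^{s-n}\ge1-\ep/2$.

Let $B'$ serve in Lemma \ref{project} and Proposition \ref{null} at height $H+2^k$. For large $B$, Lemma \ref{reg} gives a tower $\cR$ with $|\cR|\le s^B$ such that $\cQ\cup\cR$ is $(B',2k+1)$-regular and $S$ has density at least $1-\ep/2$ in $Z(\cQ\cup\cR)$. The mass of $\cQ\cup\cR$ is at least $1-\ep/2$. So for every $j$,
\[
\E\mu_{\cQ\cup\cR}1_{f_j=0}\ge(1-\ep/2)^2>1-\ep.
\]
By Proposition \ref{null}, $f_j\in I(\cQ\cup\cR)$. Finally, replace $\cR$ by $\tilde\cR$.
\end{proof}

\section{Removing the auxiliary layers}\label{sec-remove}

\begin{proof}[Proof of Theorem \ref{ml}]
Assume the theorem for all pairs preceding $(k,H)$. By Lemma \ref{positivity}(1) we may take $\cQ$ and $P$ to be multi-linear.

If $k=1$, then $\beta_\cQ(P)\ne0$ forces the linear form $P$ to vanish on the subspace $Z(\cQ)$, so $P\in I(\cQ)$. From now on let $k\ge2$.

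If $H=0$, write $P=\sum_jx_{k,j}f_j(x_{[k-1]})$ in coordinates on $V_k$. Then $\E1_{f=0}=\E\chi(P)\ge q^{-s}$. Proposition \ref{dense} on $V^{[k-1]}$ puts all the $f_j$, and hence $P$, in an ideal generated by at most $s^B$ forms that do not involve $x_k$. This proves the case $H=0$.

Now let $H\ge1$. We may assume that $\cQ$ has height exactly $H$. Let $B_1=B(k,H-1)$. Let $B_2$ be an exponent which serves at height $H+2^k$, both in Lemma \ref{decouple} and in Proposition \ref{dense} for fewer than $k$ spaces. With $C$ as in Lemma \ref{reg}, set
\[
B_3=2(B_2+1)^{2^k},\qquad B=(B_1+B_3+1)\,C(k,B_2).
\]

\textbf{A crude bound.} By \eqref{fourier}, $\beta_\cQ(P)=\sum_a\beta_{\cQ_{<H}}(P+a\cdot\cQ_H)$. So some term has absolute value at least $q^{-s-m_H}$. As a map of type $[k]$, $P+a\cdot\cQ_H$ has a leading form congruent to $P$ modulo $I(\cQ)$. By (R1) and the case $(k,H-1)$,
\[
\prk_\cQ(P)\le n:=(s+m_H)^{B_1}.
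\]

We have $s^{B_3}+n\le(s+m_H)^{B_1+B_3}$. So by (R2), Corollary \ref{extend} applies with $(B_2,s^{B_3})$ in place of $(B,s)$. It gives a multi-linear tower $\cR=(\cR_1,\dots,\cR_l)$, with $l<2^k$ and no layer of type $[k]$, such that $\cQ\cup\cR$ is $(B_2,s^{B_3})$-regular and $P\in I(\cQ\cup\cR)$. Note that $\cQ\cup\cR$ is admissible.

\textbf{Removing the layers of $\cR$.} For $0\le i\le l$ put
\[
r_i=\prk_{\cQ\cup\cR_{\le i}}(P),\qquad u_i=s+r_i+1.
\]
Thus $r_l=0$ and $u_l\le s^2$. We claim that for $i\ge1$,
\begin{equation}\label{step}
u_i\le s^{B_3}\quad\Longrightarrow\quad u_{i-1}\le u_i^{B_2+1}.
\end{equation}
Given this, downward induction yields $u_i\le s^{2(B_2+1)^{l-i}}\le s^{B_3}$ for all $i$. In particular $\prk_\cQ(P)=r_0\le s^B$, as required.

To prove \eqref{step}, let $\cU=\cQ\cup\cR_{<i}$ and $z=\cR_i$, and let $E$ be the complement of the type of $z$. Then $0<|E|<k$. By the definition of $r_i$, there is a tuple $f$ of forms of type $E$ with
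\[
\prk_\cU(P-z\cdot f)\le r_i.
\]
Parts (3) and (2) of Lemma \ref{positivity} give
\[
\beta_\cU(z\cdot f)\ge q^{-r_i}\beta_\cU(P)\ge q^{-r_i}\beta_\cQ(P)\ge q^{1-u_i}.
\]
The tower $\cU\cup z$ is admissible and $(B_2,u_i)$-regular, so by Lemma \ref{decouple},
\[
\E\mu_{\cU_E}1_{f=0}\ge q^{1-u_i}-q^{-u_i}\ge q^{-u_i}.
\]
Now apply Proposition \ref{dense} on $V^E$. It shows that all the $f_j$, and hence $z\cdot f$, lie in the ideal generated by $\cU$ and at most $u_i^{B_2}$ forms whose types are contained in $E$. Therefore $\prk_\cU(z\cdot f)\le u_i^{B_2}$, and so $r_{i-1}\le r_i+u_i^{B_2}$. This proves \eqref{step}.
\end{proof}

\section{Reduction to the multi-linear case}\label{sec-poly}

We return to polynomials on $V=\F^n$ of degree $\le d<\chr(\F)$. For $E\subset[j]$ and $(x,t)\in V\times V^j$, write
\[
\Delta_EF(x,t)=\sum_{D\subset E}(-1)^{|E\setminus D|}F\Big(x+\sum_{l\in D}t_l\Big).
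\]
If $|E|=\deg F=e$, then $\Delta_EF$ does not depend on $x$. It is then a form of type $E$ in $t$, and its value at $t=(v,\dots,v)$ is $e!\,\tilde F(v)$.

\begin{definition}
Let $\cQ$ be a polynomial tower and $j\ge0$. The \textbf{cube tower} $\cC_j$ is the polynomial tower on $V\times V^j$ whose $i$-th layer is
\[
\big(\Delta_EQ:\ Q\in\cQ_i,\ E\subset[j],\ |E|\le d_i\big).
\]
Keeping only the members with $|E|=d_i$ gives a polynomial tower $\cM_j$. If we split each layer according to $E$, then $\cM_j$ also becomes a multi-linear tower on $V^j$, whose height is at most $2^j$ times that of $\cQ$.
\end{definition}

The next lemma is a specialization argument of the kind used in \cite[Claim 9.3]{LZ} and \cite[\S3]{LSZ}.

\begin{lemma}\label{cubes}
Let $\cQ$ be $((j+1)B,s)$-regular of degree $\le d$. Then $\cC_j$ is $(B,s)$-regular, and so is $\cM_j$, both as a polynomial tower and as a multi-linear tower.
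\end{lemma}

\begin{proof}
By (R3), it is enough to check that relative ranks do not decrease. For $Q\in\cQ_i$, the part of $\Delta_EQ$ of degree $d_i$ is $\Delta_E\tilde Q$. Consider a non-trivial combination $\sum_D\Delta_D(a_D\cdot\tilde\cQ_i)$, and let $E$ be a minimal set with $a_E\ne0$. Substitute
\[
x=\lambda v,\qquad t_l=v\quad(l\in E),\qquad t_l=0\quad(l\notin E).
\]
For homogeneous $F$, this sends $\Delta_DF$ to a scalar multiple of $F(v)$, and to zero unless $D\subset E$. So the ideal of the lower layers is sent into $I(\cQ_{<i})$.

The combination is sent to $p(\lambda)\,a_E\cdot\tilde\cQ_i(v)$, where $p$ is the $|E|$-th finite difference of $\lambda^{d_i}$. Since $|E|\le d_i<\chr(\F)$, the polynomial $p$ is non-zero and has degree less than $q$. Choosing $\lambda\in\F$ with $p(\lambda)\ne0$ shows that the combination has relative rank at least $\rk_{\cQ_{<i}}(\cQ_i)$.

The same argument applies to $\cM_j$ in both senses. For the multi-linear tower, note that the substitution also kills the other layers coming from $\cQ_i$, since their types are not contained in $E$.
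\end{proof}

We can now prove the normalized form of the main theorem.

\begin{theorem}[Polynomial case $(d,H)$]\label{poly}
For all $d,H$ there is $B=B(d,H)$ such that every $(B,s)$-regular polynomial tower $\cQ$ of degree $\le d<\chr(\F)$ and height $\le H$ satisfies:
\begin{enumerate}
\item $|\E\mu_\cQ-1|\le q^{-s}$;
\item if $1\le\deg P\le d$ and $|\beta_\cQ(P)|\ge q^{-s}$, then $\rk_\cQ(P)\le s^B$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $H$, and may assume that the height is exactly $H$. Part (1) is trivial for $H=0$. For $H\ge1$, expand $\E\mu_\cQ=\sum_a\beta_{\cQ_{<H}}(a\cdot\cQ_H)$, and apply the inductive hypothesis to $\cQ_{<H}$ with $s+m_H$ in place of $s$. The term $a=0$ is within $q^{-s-m_H}$ of $1$, and every other term has absolute value less than $q^{-s-m_H}$. This proves (1) at height $H$.

For (2), let $k=\deg P$ and $u=2^k(s+1)$. The polynomial towers $\cC_j$ and $\cM_j$ have degree $\le d$ and height $\le H$. So by Lemma \ref{cubes} and (1), for large $B$ their masses are within $q^{-2u-3}$ of $1$ for all $j\le k+1$.

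Write $\mu_{\cC_j}=\mu_{\cM_j}(t)\nu_j(x,t)$, where $\nu_j$ is the weight of the members with $|E|<d_i$. The tower $\cC_{j+1}$ is obtained from $\cC_j$ by adding the derivatives of exactly these members in a new direction $t'$. Hence
\begin{equation}\label{double}
\mu_{\cC_{j+1}}(x,t,t')=\mu_{\cM_j}(t)\,\nu_j(x,t)\,\nu_j(x+t',t).
\end{equation}
Put $S_j=\beta_{\cC_j}(\Delta_{[j]}P)$, so that $S_0=\beta_\cQ(P)$. For $j<k$, Cauchy--Schwarz and \eqref{double} give
\[
|S_j|^2\le\E\mu_{\cM_j}\cdot\E_t\,\mu_{\cM_j}(t)\big|\E_x\,\nu_j\chi(\Delta_{[j]}P)\big|^2=\E\mu_{\cM_j}\cdot S_{j+1}\le2S_{j+1}.
\]
Therefore $S_k\ge2(|S_0|/2)^{2^k}\ge2q^{-u}$.

The function $T=\Delta_{[k]}P$ is a form of type $[k]$ in $t$ alone. So $S_k=\E\mu_{\cM_k}w\,\chi(T)$, where $w(t)=\E_x\nu_k(x,t)$. By \eqref{double}, the moments $\E\mu_{\cM_k}w^j$ for $j=0,1,2$ are the masses of $\cM_k$, $\cC_k$ and $\cC_{k+1}$. Lemma \ref{variance} gives
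\[
|\beta_{\cM_k}(T)|\ge S_k-q^{-u}\ge q^{-u}.
\]

Let $B'$ be the exponent of Theorem \ref{ml} for $(k,2^kH)$. For large $B$, the multi-linear tower $\cM_k$ is $(B',u)$-regular by Lemma \ref{cubes}, so $\prk_{\cM_k}(T)\le u^{B'}$. The substitution $t=(v,\dots,v)$ sends $T$ to $k!\,\tilde P$ and sends $I(\cM_k)$ into $I(\cQ)$. Hence $\rk_\cQ(P)\le u^{B'}\le s^{(k+2)B'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $B$ from Theorem \ref{poly} and $A=4^B$. Given a real $s\ge0$, put $s'=\lceil s\rceil+2$. For $M\ge1$ we have $s'+M\le4(s+M)$, so $\cQ$ is $(B,s')$-regular. By Theorem \ref{poly}(1), $\E\mu_\cQ\ge q^{-1}$, and hence
\[
|\beta_\cQ(P)|=\bias_{Z(\cQ)}(P)\cdot\E\mu_\cQ\ge q^{-s'}.
\]
By Theorem \ref{poly}(2), $\rk_\cQ(P)\le(s')^B\le A(1+s)^B$.
\end{proof}

\subsection{The size of the constants}
Fix $d$ and $H$. Theorem \ref{poly} invokes Theorem \ref{ml} with $k\le d$ and height at most $2^dH$. Along any chain of further invocations, the height bound rises by $O(2^k)$ before $k$ decreases. So all heights that occur are $O(2^d(H+1))$. The whole argument therefore involves $2^{O(d)}(H+1)^2$ instances of Theorems \ref{ml} and \ref{poly}, Lemma \ref{project} and Propositions \ref{null} and \ref{dense}.

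Consider one instance, and let $B_0$ be the largest exponent among the earlier instances that it uses. Its own exponent is obtained from $B_0$ by a bounded number of uses of (R2), (R3), and the formulas for $C$ in Section \ref{sec-reg} and for $B_3$ in Section \ref{sec-remove}. It is thus at most $(2B_0)^{2^{O(d)}}$. So each instance adds $O(d)$ to $\log\log(2B)$, and we conclude that
\[
B(d,H)\le\exp\exp\big(2^{O(d)}(H+1)^2\big).
\]

\end{document}
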